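\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Proposition}[section]
\newcommand{\fin}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of the Hopf principle violation for elliptic equations with non-Lipschitz nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for
$$-\Delta u=\lambda |u|^{\beta-1}u-|u|^{\alpha-1}u,\qquad 0<\alpha<\beta<1,$$
in a smooth bounded domain. Il'yasov and Egorov stated that, beyond some threshold $\lambda^*$, it has both nonnegative solutions whose normal derivative vanishes identically and a nonnegative solution whose normal derivative does not. We give a short self-contained proof in which both kinds come from a single minimizer on a ball. Neither star-shapedness nor any relation between the dimension and the exponents is needed.
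\end{abstract}

\section{Introduction}

Fix exponents $0<\alpha<\beta<1$ and a bounded domain $\Omega\subset\mathbb{R}^n$, $n\geq2$, of class $C^2$, with outer unit normal $\nu$. This note is about the problem
\begin{equation}\label{P}
\left\{
\begin{array}{l}
-\Delta u=f_\lambda(u):=\lambda |u|^{\beta-1}u-|u|^{\alpha-1}u\quad\mbox{in }\Omega,\\[4pt]
u=0\quad\mbox{on }\partial\Omega,
\end{array}
\right.
\end{equation}
with a parameter $\lambda>0$. Since $f_\lambda$ is not Lipschitz at zero, Hopf's boundary lemma may fail for nonnegative solutions.

For $n=1$, D\'iaz and Hern\'andez \cite{DH} found solutions that vanish at the ends of the interval together with their derivative. Il'yasov and Egorov \cite{IE} took up the case of strictly star-shaped domains with $n\geq3$ and
\begin{equation}\label{dim}
n>\frac{2(1+\alpha)(1+\beta)}{(1-\alpha)(1-\beta)}.
\end{equation}
Their argument, developed further in \cite{DHI}, introduces extremal values of $\lambda$ by the fibering method, follows the minimizers on the Nehari set as $\lambda$ varies, and uses Pohozaev's identity to detect a vanishing normal derivative.

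There is a second route to such solutions, pointed out in \cite{DHI}: one rescales a compactly supported solution on $\mathbb{R}^n$. The work then lies in the existence of that solution, which is quoted from the theory of radial solutions \cite{KK,GST}. For related equations it has also been obtained by minimizing on the whole space and then proving that the support is compact \cite{CEF,LW,IL}. Solutions that do obey Hopf's lemma were constructed for large $\lambda$ in \cite{HMV}. Our aim is to prove the whole theorem of \cite{IE} directly, without using any of these results.

Weak solutions are understood in $H^1_0(\Omega)$. As in \cite{IE}, a weak solution $u$ is called {\it non-regular} if $u\in C^1(\overline\Omega)$ and $\partial u/\partial\nu=0$ on $\partial\Omega$. We prove

\begin{thm}\label{Th1}
Let $\Omega\subset\mathbb{R}^n$, $n\geq2$, be a bounded domain of class $C^2$, and let $0<\alpha<\beta<1$. There is $\lambda^*>0$ with the following properties.

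{\rm (i)} For every $\lambda\geq\lambda^*$, problem (\ref{P}) has a nonzero nonnegative non-regular solution. For $\lambda>\lambda^*$ it has infinitely many.

{\rm (ii)} For every $\lambda>\lambda^*$, problem (\ref{P}) has a nonnegative weak solution $w_\lambda\in C^1(\overline\Omega)$ such that $\partial w_\lambda/\partial\nu<0$ on a nonempty relatively open subset of $\partial\Omega$, hence on a set of positive $(n-1)$-dimensional measure.
\end{thm}

This contains Theorem 1.1 of \cite{IE}, and drops both star-shapedness and (\ref{dim}).

The proof rests on two observations. First, a constrained minimizer on one sufficiently large ball already vanishes near the boundary of that ball. Its rescaled translates give (i), with no limit in $\lambda$ or in the radius and no compactness argument on $\mathbb{R}^n$. Second, the same function lowered by a small constant is a subsolution for a larger $\lambda$, and it crosses zero with nonzero slope. Moving it until its zero level touches $\partial\Omega$ gives (ii), with no Pohozaev identity and no supersolution. Apart from the direct method, we use only symmetric rearrangement and linear $W^{2,p}$ regularity.

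\medskip
{\bf Remark 1.1.}\, The proof gives $\lambda^*=c(n,\alpha,\beta)\,d^{-2(\beta-\alpha)/(1-\alpha)}$, where $d$ is the radius of a largest ball contained in $\Omega$. No smaller value is possible in (i). Indeed, by the symmetry and uniqueness theorems of \cite{SZ,KK}, each component of the positivity set of a nonnegative non-regular solution is a ball whose radius is determined by $\lambda$; see \cite[Section 1]{BDI}. We do not use this fact.

\medskip
{\bf Remark 1.2.}\, Several ingredients are borrowed. The minimization problem of Section 2 is a version on a ball of the whole-space problems mentioned above; the closest is that of \cite{IL}. Bounding the support of a minimizer independently of the ambient ball is a known device for other energies \cite{AB,CCP}. Estimate (\ref{small}) is the radial lemma of \cite{BL}, and the integration that follows it is the computation behind the compact support principle \cite{PSZ}. The scaling appears in \cite{IE}, and the truncation in Lemma \ref{above} is standard \cite{St}. We have not seen the lowered solution used for this problem before.

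\medskip
Section 2 constructs the compactly supported solution. Section 3 contains two facts about subsolutions, and Section 4 deduces Theorem \ref{Th1}. Section 5 is an appendix, not needed for the proof, which explains why we avoid the Nehari set.

\section{A constrained minimization problem}

We write $B_R$ for the open ball of radius $R$ centred at the origin, $s^\pm=\max\{\pm s,0\}$, and $u(r)$ for the profile of a radial function $u$.

Two classical facts will be used. The first is the P\'olya--Szeg\H{o} inequality \cite[Section 3.3 and Lemma 7.17]{LL}: if $u\in H^1_0(B_R)$, then the symmetric decreasing rearrangement of $|u|$ lies in $H^1_0(B_R)$, has the same $L^p$ norms as $u$, and has no larger Dirichlet integral. The second is the usual bootstrap.

\begin{claim}\label{reg}
Let $D$ be a bounded domain of class $C^2$. If $u\in H^1_0(D)$ solves $-\Delta u=h$ weakly and $|h|\leq C(1+|u|)$, then $u\in C^1(\overline D)$.
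\end{claim}
{\it Proof.}\, If $u\in L^p(D)$ with $2\leq p<\infty$, then $h\in L^p(D)$, so $u\in W^{2,p}(D)$ by \cite[Theorem 9.15]{GT}. Starting from $p=2$ and applying Sobolev's embedding finitely many times, we reach some $p>n$. Then $W^{2,p}(D)\subset C^1(\overline D)$.
\fin

\begin{lem}\label{bump}
There exist $\mu>0$ and a nonzero, nonnegative, radially nonincreasing function $u\in C^1(\mathbb{R}^n)$ with compact support such that $-\Delta u=f_\mu(u)$ weakly in $\mathbb{R}^n$.
\end{lem}
{\it Proof.}\, For $R\geq1$ put
\begin{equation}\label{min}
m_R=\inf\left\{\int_{B_R}\Big(\frac{|\nabla u|^2}{2}+\frac{|u|^{1+\alpha}}{1+\alpha}\Big)dx:\ u\in H^1_0(B_R),\ \int_{B_R}|u|^{1+\beta}dx=1\right\}.
\end{equation}
Extension by zero shows that $m_R\leq m_1$. Choose $r_0\geq1$ so large that $\delta:=|B_{r_0}|^{-1/(1+\beta)}$ satisfies $\delta\leq1$ and $2m_1\delta^{\beta-\alpha}\leq\frac12$, and fix
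$$r_1=r_0+\frac{4}{1-\alpha},\qquad R=r_1+1.$$

By Rellich's theorem the infimum (\ref{min}) is attained. After rearrangement, the minimizer $u$ is nonnegative, radial and nonincreasing. The Lagrange multiplier rule gives $-\Delta u+u^\alpha=\mu u^\beta$ in $B_R$, so $u\in C^1(\overline{B_R})$ by Proposition \ref{reg}. Testing the equation with $u$, we get
$$0<\mu=\int_{B_R}(|\nabla u|^2+u^{1+\alpha})\,dx\leq2m_R\leq2m_1.$$
Since $u$ is nonincreasing, the constraint gives $|B_{r_0}|\,u(r_0)^{1+\beta}\leq1$. Therefore
\begin{equation}\label{small}
u\leq\delta\quad\mbox{and}\quad\mu u^{\beta-\alpha}\leq\tfrac12\quad\mbox{on }[r_0,R].
\end{equation}
The radial form of the equation shows that $u\in C^2([r_0,R])$. As $u'\leq0$, on this interval
$$u''=-\frac{n-1}{r}\,u'+u^\alpha(1-\mu u^{\beta-\alpha})\geq\frac12u^\alpha.$$
Multiply by $-2u'\geq0$ and integrate from $r$ to $R$. Since $u(R)=0$,
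$$u'(r)^2\geq u'(R)^2+\frac{u(r)^{1+\alpha}}{1+\alpha}\geq\frac14u(r)^{1+\alpha},\qquad r_0\leq r\leq R.$$
If $u(r_1)$ were positive, this would give $(u^{(1-\alpha)/2})'\leq-(1-\alpha)/4$ on $[r_0,r_1]$, and so $u(r_1)^{(1-\alpha)/2}\leq\delta^{(1-\alpha)/2}-1\leq0$, which is absurd. Hence $u=0$ on $[r_1,R]$, and the extension of $u$ by zero has all the required properties.
\fin

\begin{cor}\label{scale}
For every $\lambda>0$ there is a nonnegative, radially nonincreasing weak solution $U_\lambda\in C^1(\mathbb{R}^n)$ of $-\Delta U=f_\lambda(U)$ in $\mathbb{R}^n$ such that
$$\{U_\lambda>0\}=B_{\rho(\lambda)},\qquad\rho(\lambda)=\rho_1\lambda^{-\frac{1-\alpha}{2(\beta-\alpha)}},$$
where $\rho_1>0$ depends only on $n,\alpha,\beta$.
\end{cor}
{\it Proof.}\, With $u$ and $\mu$ from Lemma \ref{bump}, take $U_\lambda(x)=\sigma^{\frac{2}{1-\alpha}}u(x/\sigma)$, where $\sigma=(\mu/\lambda)^{\frac{1-\alpha}{2(\beta-\alpha)}}$.
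\fin

\section{Subsolutions}

The next inequality says that an increase of $\lambda$ compensates for lowering a solution by a small constant.

\begin{claim}\label{shift}
Let $0<\lambda_0<\lambda$. For all sufficiently small $\varepsilon>0$,
$$f_{\lambda_0}(t)\leq f_\lambda\big((t-\varepsilon)^+\big)\quad\mbox{for all }t\geq0.$$
\end{claim}
{\it Proof.}\, The function $s^{-\beta}f_\lambda'(s)=s^{-1}(\lambda\beta-\alpha s^{\alpha-\beta})$ is continuous on $(0,\infty)$, is negative near $0$, and tends to $0$ at infinity. So $f_\lambda'(s)\leq Ks^\beta$ for some $K>0$ and all $s>0$. If $K\varepsilon\leq\lambda-\lambda_0$, then
$$f_\lambda(t)-f_\lambda\big((t-\varepsilon)^+\big)=\int_{(t-\varepsilon)^+}^tf_\lambda'(s)\,ds\leq K\varepsilon t^\beta\leq(\lambda-\lambda_0)t^\beta=f_\lambda(t)-f_{\lambda_0}(t).$$
\fin

Because $f_\lambda$ is sublinear, a subsolution alone produces a solution.

\begin{lem}\label{above}
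Suppose that $V\in C^1(\overline\Omega)$, $V\leq0$ on $\partial\Omega$, and $-\Delta V\leq f_\lambda(V^+)$ weakly in $\Omega$. Then (\ref{P}) has a weak solution $w\in C^1(\overline\Omega)$ with $w\geq V^+$.
\end{lem}
{\it Proof.}\, The function $g(x,s)=f_\lambda(\max\{s,V^+(x)\})$ is continuous and satisfies $|g(x,s)|\leq C(1+|s|^\beta)$. Since $\beta<1$, the functional
$$w\mapsto\int_\Omega\Big(\frac12|\nabla w|^2-\int_0^{w(x)}g(x,s)\,ds\Big)dx$$
is coercive and weakly lower semicontinuous on $H^1_0(\Omega)$. A minimizer $w$ solves $-\Delta w=g(x,w)$ and belongs to $C^1(\overline\Omega)$ by Proposition \ref{reg}.

Let $\varphi=(V-w)^+\in H^1_0(\Omega)$. Where $\varphi>0$ we have $g(x,w)=f_\lambda(V^+)$, so
$$\int_\Omega|\nabla\varphi|^2dx=\int_\Omega\nabla(V-w)\cdot\nabla\varphi\,dx\leq\int_\Omega\big(f_\lambda(V^+)-g(x,w)\big)\varphi\,dx=0.$$
Thus $w\geq V$. Where $w<0$ we now have $V<0$, and so $g(x,w)=f_\lambda(0)=0$. Testing with $w^-$ gives $w\geq0$. Hence $w\geq V^+$, and therefore $g(x,w)=f_\lambda(w)$.
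\fin

\section{Proof of Theorem \ref{Th1}}

Let $d=\max_{y\in\overline\Omega}\dist(y,\partial\Omega)$, and define $\lambda^*$ by $\rho(\lambda^*)=d$.

\medskip
{\it Proof of} (i).\, Let $\lambda\geq\lambda^*$. Then $\rho(\lambda)\leq d$, so there is $y\in\Omega$ with $\dist(y,\partial\Omega)\geq\rho(\lambda)$. The function $U_\lambda(\cdot-y)$ solves the equation and vanishes, together with its gradient, outside the ball $y+B_{\rho(\lambda)}\subset\Omega$. It is therefore a nonzero nonnegative non-regular solution of (\ref{P}).

If $\lambda>\lambda^*$, then $\rho(\lambda)<d$, and the admissible centres $y$ include a nonempty open set. Different centres give solutions with different supports.

\medskip
{\it Proof of} (ii).\, Let $\lambda>\lambda^*$ and $U=U_{\lambda^*}$. Since $U>0$ on $[0,d)$ and $U(d)=0$, the mean value theorem provides radii $r\in(0,d)$, arbitrarily close to $d$, with $U'(r)<0$. Fix one for which $\varepsilon:=U(r)>0$ is small enough for Proposition \ref{shift} with $\lambda_0=\lambda^*$.

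By continuity there is $y\in\Omega$ with $\dist(y,\partial\Omega)=r$. Choose $x_0\in\partial\Omega$ with $|x_0-y|=r$. The ball $y+B_r\subset\Omega$ is tangent to $\partial\Omega$ at $x_0$, so $\nu(x_0)=(x_0-y)/r$. Put
$$V(x)=U(|x-y|)-\varepsilon.$$
Then $V(x_0)=0$, and $V\leq0$ on $\partial\Omega$ because $U$ is nonincreasing. By Proposition \ref{shift},
$$-\Delta V=f_{\lambda^*}(V+\varepsilon)\leq f_\lambda(V^+)\quad\mbox{weakly in }\Omega.$$
Lemma \ref{above} gives a solution $w_\lambda\in C^1(\overline\Omega)$ of (\ref{P}) with $w_\lambda\geq V^+\geq0$. The difference $w_\lambda-V$ is nonnegative and vanishes at $x_0$, so
$$\frac{\partial w_\lambda}{\partial\nu}(x_0)\leq\frac{\partial V}{\partial\nu}(x_0)=U'(r)<0.$$
By continuity, $\partial w_\lambda/\partial\nu<0$ in a neighbourhood of $x_0$ in $\partial\Omega$.
\fin

\section{Appendix A}

In \cite{IE} the non-regular solution at $\lambda^*$ is sought as a minimizer of the energy
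$$E_\lambda(v)=\int_\Omega\Big(\frac{|\nabla v|^2}{2}-\frac{\lambda|v|^{1+\beta}}{1+\beta}+\frac{|v|^{1+\alpha}}{1+\alpha}\Big)dx$$
on the Nehari set $\{v\neq0:E_\lambda'(v)v=0\}$. This minimality is not part of the main theorem there, and Derrick's dilation argument \cite{De} shows that it cannot hold.

Let $n\geq3$, let $\Omega$ be star-shaped with respect to the origin, and extend $u\in H^1_0(\Omega)\setminus\{0\}$ by zero. For $s>0$ and $0<t\leq1$ put
$$h(s,t)=E_\lambda\big(su(\cdot/t)\big)=\frac{s^2t^{n-2}}{2}T-t^n\Big(\frac{\lambda s^{1+\beta}}{1+\beta}B-\frac{s^{1+\alpha}}{1+\alpha}A\Big),$$
where $T$, $B$, $A$ are the integrals of $|\nabla u|^2$, $|u|^{1+\beta}$, $|u|^{1+\alpha}$.

\begin{claim}
If $h_s=h_t=0$ and $h_{ss}>0$ at $(1,1)$, then $u$ does not minimize $E_\lambda$ on the Nehari set.
\end{claim}
{\it Proof.}\, From $h_t(1,1)=0$ we get $h_t(1,t)=\frac{n-2}{2}T(t^{n-3}-t^{n-1})>0$ for $t<1$, so $h(1,t)<h(1,1)$. For $t<1$ close to $1$, the function $h(\cdot,t)$ is strictly convex on a fixed interval around $1$ and has a critical point $s(t)$ in that interval. Then $s(t)u(\cdot/t)$ lies in the Nehari set, and its energy is $h(s(t),t)\leq h(1,t)<h(1,1)$.
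\fin

Lemma 5.1 and Proposition 3.2 in the arXiv version of \cite{IE} ascribe exactly these three conditions to a minimizer, so that step cannot stand as written. The main theorem of \cite{IE} is nevertheless true, as Sections 2--4 show.

\end{document}
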